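\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\CIdot}{\dot{\mathcal C}^\infty}
\newcommand{\CmI}{\mathcal C^{-\infty}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\Psib}{\Psi_{\mathrm b}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Res}{\operatorname{Res}}
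\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Solution operators with sharp asymptotics]{Solution operators with sharp asymptotics for underdetermined-elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a totally characteristic differential operator with surjective principal symbol. Hintz constructed solutions of $Pu=f$ with controlled asymptotic expansions, one right hand side at a time. We construct a generalized right inverse which gains the full number of derivatives and yields these expansions for all index sets at once. We then determine the exact highest power of the logarithm that solutions require; it can be smaller than Hintz's bound. For every index set, we prove that $P$ has a continuous linear right inverse on its polyhomogeneous range if and only if this range is closed. On the Schwartz space we characterize closedness and show that it can fail. This settles a problem of Hintz and corrects an endpoint case of his main theorem.
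\end{abstract}

\maketitle

\section{Introduction}

Deformation problems in geometry, such as gluing for the Einstein constraint equations \cite{Cor}, often lead to linear equations $Pu=f$ with more unknowns than equations. On a noncompact manifold, the freedom in the choice of $u$ can be spent on improving its behavior at infinity. Hintz \cite{Hin} developed a general method for doing so. Nonlinear iterations call for more, namely a linear solution operator with estimates, and our aim is to construct such operators. Here is a special case. Put $\rho=\la x\ra^{-1}$, let $\CI$ be the space of smooth functions on the radial compactification $\overline{\R^n}$, and let $H^{s,\beta}$ be the space of functions with $s$ derivatives along $\la x\ra\pa_x$ in $\rho^\beta L^2(\rho^n dx)$.

\begin{thm}[The divergence equation]\label{ThmDiv}
Let $g$ be a Riemannian metric on $\R^n$, $n\geq2$, with $g_{ij}-\delta_{ij}\in\rho\CI$. Let $\delta_g$ be the divergence on symmetric 2-tensors.
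\begin{enumerate}
\item Let $\alpha>n$. There is a linear operator which is bounded $H^{s,\beta+1}\to H^{s+1,\beta}$ for all $s\in\R$ and all $\beta\geq\alpha$, and which solves $\delta_gh=\omega$ whenever $\omega$ is orthogonal to the Killing fields. In particular, it preserves the Schwartz space.
\item If $g$ is not flat, then for every Schwartz 1-form $\omega$ there is a solution $h\in\rho^n\CI$, depending linearly and continuously on $\omega$. No solution is $o(\rho^n)$ unless $\omega$ is orthogonal to the Killing fields.
\end{enumerate}
\end{thm}

For comparison, \cite[Theorem~4.3]{Hin} gives $h\in\rho^{n-1}\CI+\rho^n(\log\rho)\CI$ in the situation of part (2).

The general setting is that of a b-differential operator $P\in\Diffb^m(M;E,F)$ with surjective principal symbol on a compact manifold with boundary. Hintz attaches to $P$ its surjective boundary spectrum $\Sigma\subset\C$, with multiplicities $J(z)$. His main result, \cite[Theorem~3.7]{Hin}, describes in these terms an index set for a solution of $Pu=f$ when $f$ is polyhomogeneous. We strengthen it as follows; the notation is explained in \S\ref{Sb}.

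\begin{thm}[Summary of the main results]\label{ThmMain}
Let $P$ have surjective principal symbol.
\begin{enumerate}
\item {\rm(One solution operator; Theorem~\ref{ThmG}.)} For $\alpha\notin\Re\Sigma$ there is a generalized right inverse $G_\alpha\colon H^{s,\alpha}\to H^{s+m,\alpha}$ which produces Hintz's index set for all polyhomogeneous $f\in H^{\infty,\alpha}$ simultaneously. If $\alpha>\Re\Sigma$, it preserves their index sets, all weights $\beta\geq\alpha$, and the Schwartz space.
\item {\rm(Exact logarithmic order; Theorem~\ref{ThmLog}.)} Among the terms of orders $z,\dots,z+N$, Hintz's index set allows $J(z)+\dots+J(z+N)$ additional logarithms. This number can be replaced by an invariant $L_N(z)$, which is at most as large, and by no smaller number. If $P$ is underdetermined and its lower order terms are generic, then $L_N(z)=J(z)$.
\item {\rm(Arbitrary index sets; Theorem~\ref{ThmSplit}.)} For every index set $\cE$, the map $P\colon\cA^\cE\to\cA^\cE$ has a continuous linear right inverse on its range if and only if the range is closed. This is always the case when $\Re\Sigma$ is bounded above.
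\item {\rm(Schwartz forcing; Theorem~\ref{ThmSchw} and Proposition~\ref{PropEx}.)} The range of $P$ on the Schwartz space is closed if and only if for every $\alpha$ there is $\beta$ such that all tempered $v$ satisfy
\[
P^tv\in H^{\infty,-\alpha}\ \Longrightarrow\ v\in H^{\infty,-\beta}+\ker P^t.
\]
This condition can fail, and the Schwartz kernel of $P$ need not be complemented.
\end{enumerate}
\end{thm}

Parts (3) and (4) answer \cite[Problem~2.8]{Hin}, which asks for a continuous right inverse on the Schwartz range. Part (4) also contradicts \cite[Corollary~2.7]{Hin}, according to which this range is always closed. It therefore contradicts the case of \cite[Theorem~3.7]{Hin} in which $f$ is Schwartz and orthogonal to the whole cokernel. The counterexample is a weighted form of $(u,v)\mapsto\bar\pa u+bv$ on $\R^2$, with $b\in\CIc$. Part (1) implies all other cases of that theorem without using the corollary, and it implies this last case when $\Re\Sigma$ is bounded above. Hintz's results on divergence operators are thus unaffected. One limitation of our results is that, when $\Re\Sigma$ is unbounded above, we prove part (2) to each finite order $N$ but not for all $N$ with a single solution.

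Solution operators were previously known under additional assumptions. Mao, Oh and Tao \cite{MOT} constructed operators with prescribed supports for the linearized constraints at Euclidean data. N\"utzi \cite{Nu1,Nu2} obtained right inverses preserving all sufficiently fast decay rates for the de Rham complex and for the linearized constraints at Euclidean data; these are the closest precedents for Theorem~\ref{ThmDiv}(1). Isett, Mao, Oh and Tao \cite{IMOT} derive integral formulas for operators satisfying a recovery condition on curves. That condition holds if the symbol has full rank at all nonzero \emph{complex} covectors, and it forces the cokernel to be finite-dimensional. These works control supports, which we do not, whereas we need only surjectivity at real covectors. The $PP^*$ inverse of \cite[Corollary~2.6]{Hin} exists in our generality, but it is tied to one weight and creates extra terms in expansions.

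For part (1), we remove all unnecessary poles from a right inverse of the normal operator family by a Mittag-Leffler construction, and then follow Melrose's parametrix method \cite{Mel}. The local step, which also drives part (2), is an operator version of \cite[Corollary~3.2]{Hin} in the spirit of Gohberg--Sigal theory \cite{GS}. For part (3) we use the splitting theorem of Vogt and Wagner \cite{VW,MV}. The main work is to verify its hypothesis on $\ker P$, which is a Runge approximation theorem with polynomial cost.

In \S\ref{Sb} we fix notation and invert the normal operator family. The general theorems are proved in \S\ref{SMain}, and Theorem~\ref{ThmDiv} in \S\ref{SApp}.

\section{Totally characteristic operators and their normal families}\label{Sb}

Let $M$ be a compact manifold with boundary, of dimension $n\geq2$, and let $\rho$ be a boundary defining function. Fix a collar $[0,1)_\rho\times\pa M$ over which the bundles $E,F$ are pulled back from $\pa M$, and a cutoff $\chi(\rho)\in\CIc([0,1))$ equal to $1$ near $0$. Fix a positive density on $M^\circ$ which in the collar is the product of $|d\rho/\rho|$ and a density on $\pa M$. Pairings are bilinear, and $P^t$ is the transpose. We usually omit bundles from the notation.

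Let $H^{s,\alpha}$ be $\rho^\alpha$ times the Sobolev space of order $s$ of a metric which is cylindrical in the coordinate $-\log\rho$. The intersection of these spaces is the Schwartz space $\CIdot$, and their union is the space $\CmI$ of tempered distributions. By $\ker P^t$ we mean the kernel in $\CmI$, and we put
\[
\cK_\alpha=\ker P^t\cap H^{\infty,-\alpha}.
\]

An \emph{index set} is a set $\cE=\{(z,j)\in\C\times\N_0\colon j<\nu_\cE(z)\}$, where $\nu_\cE\colon\C\to\N_0$ has finite support in each left half plane and satisfies $\nu_\cE(z+1)\geq\nu_\cE(z)$. We write $\Re\cE$ for the set of real parts of its exponents $z$. The Fr\'echet space $\cA^\cE$ consists of the smooth sections on $M^\circ$ with a (differentiable) expansion
\[
u\sim\sum_{(z,j)\in\cE}\rho^z(\log\rho)^ju_{z,j},\qquad u_{z,j}\in\CI(\pa M).
\]
Thus $\cA^\emptyset=\CIdot$.

\emph{Throughout, $P\in\Diffb^m(M;E,F)$, $m\geq1$, has surjective b-principal symbol.} It is \emph{underdetermined} if $\rank E>\rank F$. Its Taylor series at $\pa M$ is
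\[
P\sim\sum_{i\geq0}\rho^ip_i(\rho\pa_\rho),
\]
where the $p_i(z)$ are polynomials in $z$ with values in differential operators on $\pa M$. For a family $b(z)$ of operators on $\pa M$, set
\[
\hat u(z)=\int_0^\infty\rho^{-z}\chi u\,\frac{d\rho}{\rho},\qquad
\Op_\alpha(b)u=\frac1{2\pi i}\int_{\Re z=\alpha}\rho^zb(z)\hat u(z)\,dz.
\]
For $u\in\cA^\cE$, the function $\hat u$ is meromorphic on $\C$, and the coefficients of its principal part at $z$ are nonzero multiples of the $u_{z,j}$. We drop $\alpha$ from the notation when $b$ is entire.

We use the following standard facts about the small b-calculus $\Psib$; see \cite[Chapters~4 and 5]{Mel}.
\begin{itemize}
\item Each $B\in\Psib^\mu$ is bounded $H^{s,\alpha}\to H^{s-\mu,\alpha}$ and preserves every $\cA^\cE$.
\item There are entire families $b_i(z)\in\Psi^\mu(\pa M)$ such that, for all $N$,
\begin{equation}\label{EqTaylor}
B-\sum_{i<N}\rho^i\chi\Op(b_i)\in\rho^N\Psib^\mu.
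\end{equation}
The map $B\mapsto b_0$ is multiplicative. In vertical strips, the $b_i$ grow at most polynomially as operators between Sobolev spaces. If $\mu=-\infty$, their kernels decay rapidly there in $\CI(\pa M\times\pa M)$.
\item There are $Q\in\Psib^{-m}$ and $R\in\Psib^{-\infty}$ with $PQ=I-R$. (Use a parametrix of $PP^*$.)
\end{itemize}
Elliptic theory also shows that the elements of $\ker P^t$ are polyhomogeneous \cite[Lemma~2.12]{Hin}. The normal families $q,r$ of $Q,R$ satisfy $p_0q=I-r$. By analytic Fredholm theory, $(I-r)^{-1}$ is meromorphic. In each vertical strip it has finitely many poles and is bounded for large $|\Im z|$.

For $z\in\C$ and $N\in\N_0$, consider the lower triangular matrix
\[
T_{z,N}(\zeta)=\bigl(p_{i-j}(z+j+\zeta)\bigr)_{0\leq j\leq i\leq N}.
\]
It describes the action of $P$ on sums $\sum_{i=0}^N\rho^{z+i+\zeta}u_i$ modulo $\rho^{z+N+1+\zeta}\CI$.

\begin{definition}[Logarithmic orders]
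Let $L_N(z)$ be the largest pole order at $\zeta=0$ of a meromorphic germ $v(\zeta)$, with values in smooth sections, for which $T_{z,N}^tv$ is holomorphic. Put $J(z)=L_0(z)$ and $\Sigma=\{z\colon J(z)>0\}$.
\end{definition}

Taking the residue of $\sum_i\rho^{-z-i-\zeta}v_i(\zeta)$ gives a more concrete description. The number $L_N(z)-1$ is the highest power of $\log\rho$ in a nonzero finite sum $\sum_{i\leq N}\sum_j\rho^{-z-i}(\log\rho)^jv_{ij}$ whose image under $P^t$ is $o(\rho^{-\Re z})$, and $L_N(z)=0$ if there is no such sum. In particular, $\Sigma$ and $J$ are the surjective boundary spectrum and the orders of \cite[Definition~2.2]{Hin}. Solving the triangular system for $v_N,\dots,v_0$ in turn shows that
\[
L_N(z)\leq J(z)+J(z+1)+\dots+J(z+N).
\]

\begin{lemma}[Local right inverses]\label{LemLoc}
The number $L=L_N(z)$ is finite, and $T=T_{z,N}$ has a meromorphic right inverse near $0$ with a pole of order at most $L$. For $N=0$, the right inverse can be taken to be $q(z+\zeta)+a(\zeta)$, where $a$ is smoothing and its principal part has coefficients of finite rank.
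\end{lemma}

\begin{proof}
Let $q',r'$ be the diagonal matrices with entries $q(z+i+\zeta)$ and $r(z+i+\zeta)$. Then $Tq'=U-r'$ with $U$ unipotent and lower triangular. So $T\tilde q=I-\tilde r$, where $\tilde q=q'U^{-1}$ and where $\tilde r=r'U^{-1}$ is smoothing. By triangularity, $(I-\tilde r)^{-1}$ is meromorphic, say with a pole of order $d\geq0$. If $T^tv$ is holomorphic, so is $(I-\tilde r^t)v$. Hence $L\leq d$.

We claim that every smooth $f$ equals $Tu$ for a germ $u$ with a pole of order at most $L$. Let $T$ act on holomorphic germs modulo $\zeta^d$, which form a finite product of spaces of smooth sections. Its range contains that of $I-\tilde r$, so it is closed and has a smooth annihilator. Under the pairing $\Res_{\zeta=0}\la\cdot,\cdot\ra$, the annihilator consists of principal parts $v$ with $T^tv$ holomorphic. All of these annihilate $\zeta^Lf$. Thus $\zeta^Lf=Tu'+\zeta^df'$ with $u',f'$ holomorphic. Since $\zeta^df'$ is the image under $T$ of the holomorphic germ $\tilde q(I-\tilde r)^{-1}\zeta^df'$, the claim follows.

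Choose a smoothing operator $\Phi=\sum f_i\otimes\psi_i$ of finite rank such that $I-\tilde r(0)+\Phi$ is invertible. Put $h=(I-\tilde r+\Phi)^{-1}$, so that $h-I$ is holomorphic and smoothing near $0$. Write $f_i=Tu_i$ using the claim. Then $(\tilde q+\sum u_i\otimes\psi_i)h$ is the desired right inverse.
\end{proof}

The proof shows that $\Sigma$ is contained in the set of poles of $(I-r)^{-1}$. In particular, $\Re\Sigma$ is discrete.

\begin{prop}[A right inverse with minimal poles]\label{PropSymb}
There is a meromorphic family $a(z)$, $z\in\C$, of smoothing operators with $p_0a=r$ which decays rapidly as $|\Im z|\to\infty$ in each vertical strip. Its pole at any $z$ has order at most $J(z)$ and a principal part of finite rank.
\end{prop}

Thus $q+a$ is a right inverse of $p_0$. No meromorphic right inverse $g$ has poles of smaller order, because $v=g^tp_0^tv$.

\begin{proof}
Let $z_1,z_2,\dots$ be the poles of $(I-r)^{-1}$, with orders $d_1,d_2,\dots$. Let $a_j$ be the solution of $p_0a_j=r$ near $z_j$ given by Lemma~\ref{LemLoc}. Define inductively
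\[
b_j(z)=e^{z^2+\lambda_j(z-z_j)}\,c_j(z)\prod_{i<j}(z-z_i)^{d_i}.
\]
Here $\lambda_j\in\R$, and $c_j$ is the Laurent polynomial in $z-z_j$ of degree less than $d_j$, with smoothing coefficients, determined by
\[
b_1+\dots+b_j-a_j=O\bigl((z-z_j)^{d_j}\bigr).
\]
Its coefficients are polynomials in $\lambda_j$. Give $\lambda_j$ the sign of $\Re z_j$. On the (possibly empty) strip $|\Re z|\leq|\Re z_j|-1$ we then have $|e^{\lambda_j(z-z_j)}|\leq e^{-|\lambda_j|}$. Taking $|\lambda_j|$ large, we obtain $\la z\ra^j\|b_j(z)\|_{\mathcal C^j}\leq2^{-j}$ on this strip.

If there are infinitely many poles, then $|\Re z_j|\to\infty$. Hence $b=\sum b_j$ converges to a meromorphic family which decays rapidly in vertical strips, and $b-a_j=O((z-z_j)^{d_j})$ for all $j$. Consequently $r-p_0b$ is entire and vanishes to order $d_j$ at $z_j$. In
\[
a=b+q(I-r)^{-1}(r-p_0b),
\]
the second summand is therefore entire, smoothing, and rapidly decaying in vertical strips. Finally, $p_0a=r$.
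\end{proof}

\section{Solution operators with sharp asymptotics}\label{SMain}

\subsection{A generalized right inverse}

Let $\alpha\notin\Re\Sigma$ and $\Re\cF>\alpha$. Define the index set $\cE=\cE_\alpha(\cF)$ by $\nu_\cE(z)=0$ for $\Re z\leq\alpha$ and
\begin{equation}\label{EqInd}
\nu_\cE(z)=J(z)+\max\bigl(\nu_\cF(z),\nu_\cE(z-1)\bigr),\qquad\Re z>\alpha.
\end{equation}
If $\alpha>\Re\Sigma$, then $\cE_\alpha(\cF)=\cF$.

\begin{thm}[Generalized right inverse]\label{ThmG}
Let $\alpha\notin\Re\Sigma$. There are a basis $v_1,\dots,v_e$ of $\cK_\alpha$, sections $\phi_1,\dots,\phi_e\in\CIc(M^\circ)$, and an operator $G_\alpha$, bounded $H^{s,\alpha}\to H^{s+m,\alpha}$ for all $s$, such that
\[
PG_\alpha f=f-\sum_j\la f,v_j\ra\phi_j.
\]
For all $s\in\R\cup\{\infty\}$, all $\beta\geq\alpha$ outside $\Re\Sigma$, and all index sets $\cF$ with $\Re\cF>\alpha$,
\begin{equation}\label{EqG}
G_\alpha\colon\cA^\cF+H^{s,\beta}\to\cA^{\cE_\alpha(\cF)}+H^{s+m,\beta}.
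\end{equation}
The map $G_\alpha\colon\cA^\cF\to\cA^{\cE_\alpha(\cF)}$ is continuous. If $\alpha>\Re\Sigma$, then $G_\alpha\colon H^{s,\beta}\to H^{s+m,\beta}$ is bounded for all $\beta\geq\alpha$.
\end{thm}

\begin{proof}
Put $G^0=Q+\chi\Op_\alpha(a)$, with $a$ as in Proposition~\ref{PropSymb}. Since $p_0a=r$, we have $PG^0=I-S^0$, where
\begin{equation}\label{EqS}
S^0=\bigl(R-\chi\Op(r)\bigr)-\bigl(P\chi-\chi p_0(\rho\pa_\rho)\bigr)\Op_\alpha(a).
\end{equation}
The first bracket lies in $\rho\Psib^{-\infty}$. The second lies in $\rho\Diffb^m$ and has compact support in the collar. So $S^0$ maps $H^{s,\alpha}$ continuously to $H^{\infty,\alpha+1}$, and $I-S^0$ is Fredholm of index $0$ on each $H^{s,\alpha}$.

In particular, $P(H^{m,\alpha})$ is closed and of finite codimension in $H^{0,\alpha}$. Its annihilator is $\cK_\alpha$, because $P^tv=0$ implies $v=R^tv$. By density of $\CIc(M^\circ)$, some complement of the range of $I-S^0$ has a basis $Pu_1,\dots,Pu_d,\phi_1,\dots,\phi_e$, where $u_i,\phi_j\in\CIc(M^\circ)$ and the $\phi_j$ span a complement of $P(H^{m,\alpha})$. Choose $\psi_1,\dots,\psi_{d+e}\in\CIc(M^\circ)$ which restrict to a basis of the dual of $\ker(I-S^0)$. Set
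\[
G^1=G^0+\sum_iu_i\otimes\psi_i,\qquad I-S=PG^1+\sum_j\phi_j\otimes\psi_{d+j}.
\]
Then $I-S$ is injective on $H^{0,\alpha}$. As $S$ has the same mapping properties as $S^0$, the operator $I-S$ is invertible on every $H^{s,\alpha}$. Define
\[
G_\alpha=G^1(I-S)^{-1}.
\]
The section $f-PG_\alpha f$ lies in the span of the $\phi_j$ and has the same pairings with $\cK_\alpha$ as $f$. This gives the formula for $PG_\alpha$, with $(v_j)$ the basis dual to $(\phi_j)$.

Let $\cE=\cE_\alpha(\cF)$ and $\cF'=\cF\cup(\cE+1)$. By \eqref{EqInd}, $\nu_\cE=J+\nu_{\cF'}$ on $\Re z>\alpha$. Suppose that $g\in\cA^{\cF'}+H^{s,\gamma}$, with $\gamma\geq\alpha$ outside $\Re\Sigma$. The poles of $a\hat g$ in $\alpha<\Re z<\gamma$ have order at most $\nu_\cE(z)$. Shifting the contour to $\Re z=\gamma$ and using \eqref{EqS}, we get
\begin{equation}\label{EqStep}
G^1g\in\cA^\cE+H^{s+m,\gamma},\qquad
Sg\in\cA^{\cE+1}+H^{\infty,\gamma+1}\subset\cA^{\cF'}+H^{\infty,\gamma+1}.
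\end{equation}
Now let $f\in\cA^{\cF'}+H^{s,\beta}$ and $g=(I-S)^{-1}f\in H^{s,\alpha}$. Since $g=f+Sg$, finitely many applications of \eqref{EqStep} give $g\in\cA^{\cF'}+H^{s,\beta}$. One more gives \eqref{EqG}. Letting $\beta\to\infty$ shows that $G_\alpha\cA^\cF\subset\cA^\cE$. The continuity statements follow from the closed graph theorem.
\end{proof}

\begin{rmk}[Comparison with Hintz's theorem]
Unwinding \eqref{EqInd} shows that $\cE_\alpha(\cF)=\cE(P,\cF)\cup\cE(P,\alpha)$ in the notation of \cite{Hin}. If the number $\alpha_{\rm coker}$ of \cite[Theorem~3.7]{Hin} is finite, that theorem follows on taking $u=G_\alpha f$ with $\alpha$ slightly below $\alpha_{\rm coker}$.
\end{rmk}

\subsection{The exact order of the logarithmic terms}

In the next statement we assume that $\alpha+\Z$ avoids $\Re\Sigma\cup\Re\cF$. This can always be arranged by a small change of $\alpha$.

\begin{thm}[Sharp logarithmic order]\label{ThmLog}
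Let $\Re\cF>\alpha$, $N\in\N_0$, and $\beta=\alpha+N+1$. Put
\[
\cE=\cF\cup\bigl\{(z+i,j)\colon\alpha<\Re z<\alpha+1,\ i\in\N_0,\ j<\nu_\cF(z+N)+L_N(z)\bigr\}.
\]
\begin{enumerate}
\item If $f\in\cA^\cF$ annihilates $\cK_\alpha$, then $Pu=f$ has a polyhomogeneous solution in $\cA^\cE+H^{\infty,\beta}$. If $\beta>\Re\Sigma$, it has a solution in $\cA^\cE$.
\item Let $\alpha<\Re z<\alpha+1$ and $k\in\N_0$. There is $f\in\rho^z(\log\rho)^k\chi\CI(M)+\CIc(M^\circ)$, annihilating $\cK_\alpha$, such that every polyhomogeneous solution $u\in H^{\infty,\alpha}$ has a nonzero term $\rho^{z+i}(\log\rho)^j$ with $i\leq N$ and $j\geq k+L_N(z)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\alpha<\Re z<\alpha+1$ and a meromorphic germ $U=(U_0,\dots,U_N)$, put
\[
W_zU(\zeta)=\chi\sum_{i=0}^N\rho^{z+i+\zeta}U_i(\zeta).
\]
Every polyhomogeneous $u\in H^{\infty,\alpha}$ equals, modulo $H^{\infty,\beta}$, a finite sum $\sum_z\Res_{\zeta=0}W_zU^z$. The principal parts of the germs $U^z$ are uniquely determined, and $Pu$ is represented by the germs $T_{z,N}U^z$.

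(1) Represent $G_\alpha f$ in this way. Then $T_{z,N}U^z$ has a pole of order at most $\nu_\cF(z+N)$. By Lemma~\ref{LemLoc}, we can write $U^z=V^z+e^z$, where $T_{z,N}e^z=0$ and $V^z$ has a pole of order at most $\nu_\cF(z+N)+L_N(z)$.

For small $\zeta\neq0$, the section $w=W_ze^z(\zeta)$ satisfies $Pw\in H^{\infty,\beta}$. We claim that $\la Pw,v\ra=0$ for $v\in\cK_\beta$. By Green's formula, the integral over $\{\rho>\eps\}$ is a boundary term at $\rho=\eps$. This term is polyhomogeneous in $\eps$, with exponents in the translate by $\zeta$ of a fixed discrete set. For small $\zeta\neq0$, none of the exponents is $0$. The limit as $\eps\to0$ exists, and hence it vanishes. This proves the claim.

Put $u_0=\sum_z\Res_{\zeta=0}W_zV^z\in\cA^\cE$. Then
\[
G_\alpha f-u_0-\sum_z\Res_{\zeta=0}W_ze^z\in H^{\infty,\beta}.
\]
Writing the residues as contour integrals and using the claim, we find that $f-Pu_0$ lies in $\cA^\cE\cap H^{\infty,\beta}$ and annihilates $\cK_\beta$. By Theorem~\ref{ThmG}, $u=u_0+G_\beta(f-Pu_0)$ is a solution with the stated properties.

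(2) The case $L=L_N(z)=0$ is clear, since $P$ does not raise the power of the logarithm. Otherwise, take $v$ with a pole of order $L$ and $T_{z,N}^tv$ holomorphic. Choose a tuple $F$ of smooth sections which pairs nontrivially with the leading coefficient of $v$. Let $f$ be $\Res_{\zeta=0}W_z(\zeta^{-k-1}F)$, corrected by a combination of the $\phi_j$ so that it annihilates $\cK_\alpha$. If $U^z$ represents a solution, then $T_{z,N}U^z-\zeta^{-k-1}F$ is holomorphic. So
\[
\la U^z,T_{z,N}^tv\ra=\la T_{z,N}U^z,v\ra
\]
has a pole of order $k+1+L$. The pole of $U^z$ has at least this order.
\end{proof}

\begin{prop}[Generic lower order terms]\label{PropGen}
Let $P$ be underdetermined. For $V$ in a residual subset of $\CI(M;\operatorname{Hom}(E,F))$, the operator $P+\rho V$ satisfies $L_N(z)=J(z)$ for all $z$ and $N$.
\end{prop}

\begin{proof}
Adding $\rho V$ leaves $p_0$ unchanged and replaces $p_1$ by $p_1^V=p_1+V|_{\pa M}$. Fix $w\in\Sigma$. Let $\mathcal U$ be the space of values $e(0)$ of holomorphic germs $e$ with $p_0(w-1+\zeta)e(\zeta)=0$.

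Every nonempty open subset of $\pa M$ supports a nonzero element of $\mathcal U$. We see this by a classical counting argument (cf.\ \cite[\S2.3.8]{Gro}). In a chart, seek a row vector $c(z)=\sum_{j+|\gamma|\leq d}c_{j\gamma}(y)z^j\pa_y^\gamma$ with $cp_0^t=0$. At each point this is a linear system with $\binom{d+n}{n}\rank E$ unknowns and $\binom{d+m+n}{n}\rank F$ equations. For large $d$, it has a smooth nonzero solution near any point where its rank is maximal. Then $p_0c^t\varphi=0$, and $c^t\varphi\not\equiv0$ for a suitable test function $\varphi$. It remains to divide by a power of $z-w+1$.

Let $v_1,\dots,v_l$ be a basis of $\ker p_0(w)^t$. Choose distinct points $y_i\in\pa M$ and smooth sections $f_i$ such that the matrix $(\la f_i(y_i),v_j(y_i)\ra)$ is invertible. Choose $u_i\in\mathcal U$ of $L^2$-norm $1$ with small disjoint supports near $y_i$, and choose $V_0$ with $V_0u_i=|u_i|^2f_i$. Then $(\la V_0u_i,v_j\ra)$ is invertible. Hence
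\[
\det\bigl(\la p_1^V(w-1)u_i,v_j\ra\bigr)
\]
restricts to a nonzero polynomial on each line in the direction $V_0$, and so it is nonzero for an open dense set of $V$. Intersect these sets over $w\in\Sigma$.

For $V$ in the intersection, suppose that $T_{z,N}^tv$ is holomorphic and that the last singular component of $v$ has index $i\geq1$. Its leading coefficient $v^0$ lies in $\ker p_0(w)^t$, where $w=z+i$, so $w\in\Sigma$. Pair component $i-1$ of $T_{z,N}^tv$ with a germ $e$ as above. The term involving $p_0$ drops out, and the leading coefficient gives $\la p_1^V(w-1)e(0),v^0\ra=0$. As this holds for all $e$, we get $v^0=0$, a contradiction. So only component $0$ can be singular, and $L_N(z)=J(z)$.
\end{proof}

\begin{rmk}[On generic minimality]
After \cite[Proposition~3.3]{Hin} it is conjectured that $\cE(P,\cF)$ is the smallest index set of a formal solution for generic $P$ and $f$. If genericity is understood with the normal operator fixed, this is false. Indeed, let $P$ be underdetermined with $\Re\Sigma$ bounded above, and let $z\notin\Sigma$. For generic $V$, Theorem~\ref{ThmLog} and Proposition~\ref{PropGen} show that $(P+\rho V)u=f\in\rho^z\CI$ always has a formal solution in $\rho^z\CI$. But $\cE(P,\cF)$ contains logarithms whenever $z+\N$ meets $\Sigma$.
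\end{rmk}

\subsection{Right inverses with a prescribed index set}

A given $f$ may admit solutions with smaller index sets than those found so far, and there need not be a smallest one. For instance, let $A$ be elliptic and $f$ smooth. The equation $Au+\rho v=f$ can be solved formally either with $v=0$ and logarithms in $u$, or with $u=0$ and a pole in $v$, even if it has no smooth solution. We therefore treat every index set.

\begin{thm}[Splitting]\label{ThmSplit}
Let $\cE$ be any index set, possibly empty. The map
\[
P\colon X=\cA^\cE(M;E)\to Y=\cA^\cE(M;F)
\]
has a continuous linear right inverse $P(X)\to X$ if and only if $P(X)$ is closed. If $\Re\Sigma$ is bounded above, then $P(X)$ is closed and has finite codimension.
\end{thm}

For the proof, let $Z$ be the set of integer translates of the points of $\Sigma$ and of the exponents of $\cE$. Fix $\alpha<\Re\cE$ outside $\Re Z$. Put $G=G_\alpha$ and $\cE'=\cE_\alpha(\cE)$. Let $u^{<k}$ be the sum of the terms in the expansion of $u$ with $\Re z<\alpha+k$. The Hilbert norms
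\[
\|u\|_k^2=\sum_{\Re z<\alpha+k}\ \sum_j\|u_{z,j}\|_{H^k(\pa M)}^2+\|u-\chi u^{<k}\|_{H^{k,\alpha+k}}^2,\qquad k\in\N_0,
\]
increase with $k$ up to constants, and they define the topologies of $X$, $Y$ and $\cA^{\cE'}$.

The \emph{splitting theorem} \cite[Theorem~30.1]{MV} says that a short exact sequence of Fr\'echet--Hilbert spaces splits if the quotient has property (DN) and the subspace has property $(\Omega)$. We verify these properties in the following forms, where $B_k$ denotes the unit ball of $\|\cdot\|_k$.
\begin{itemize}
\item[(DN)] For each $k$ there are $K,C$ with $\|u\|_k^2\leq C\|u\|_0\|u\|_K$.
\item[$(\Omega)$] For each $k_0$ there is $k_1$ such that for each $k$ there are $N,C$ with
\[
B_{k_1}\subset C\eps B_{k_0}+C\eps^{-N}B_k,\qquad0<\eps<1.
\]
\end{itemize}

\begin{lemma}[Interpolation inequality]\label{LemDN}
The space $Y$, and hence each of its closed subspaces, has property {\rm(DN)}.
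\end{lemma}

\begin{proof}
Call a seminorm \emph{dominated} if, for each $\theta\in(0,1)$, it is bounded by $C\|u\|_0^{1-\theta}\|u\|_K^\theta$ for some $K,C$. Let $\Re z<\alpha+k$ and $K>k$. For small $\eps$, the $L^2$-norm of $u^{<K}$ on $[\eps,2\eps]\times\pa M$ is at most $C(\eps^\alpha\|u\|_0+\eps^{\alpha+K}\|u\|_K)$. Rescale to $[1,2]$ and use the linear independence of the functions $\rho^z(\log\rho)^j$. The resulting factor $\eps^{-\Re z}|\log\eps|^C$ is $O(\eps^{-\alpha-k})$, so
\[
\|u_{z,j}\|_{L^2}\leq C\bigl(\eps^{-k}\|u\|_0+\eps^{K-k}\|u\|_K\bigr).
\]
Optimizing in $\eps$ gives the bound $C\|u\|_0^{1-k/K}\|u\|_K^{k/K}$. Thus the $L^2$-norm of each coefficient is dominated. By interpolation, so are all its Sobolev norms. It follows that $\|u-\chi u^{<K}\|_{H^{0,\alpha}}$ is dominated for each $K$. Finally, $\|u\|_k$ is bounded by finitely many norms of coefficients together with
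\[
\|u-\chi u^{<K}\|_{H^{k,\alpha+k}}\leq C\|u-\chi u^{<K}\|_{H^{0,\alpha}}^{1-k/K}\|u\|_K^{k/K}.
\]
Since $K$ is arbitrary, $\|\cdot\|_k$ is dominated.
\end{proof}

The operator $G$ may create terms outside $\cE$. We next describe the conditions under which they vanish. Call a linear functional on a space of polyhomogeneous sections \emph{bounded} if it is continuous in the $H^{s,\alpha}$-norm for every $s\in\R$. Call it \emph{regular of height at most $\gamma$} if it is the sum of a bounded functional and finitely many Laurent coefficients of functions $\la\hat u(z),c\ra$, $c\in\CI(\pa M)$, at points $z\in Z$ with $\Re z\leq\gamma$. Regular functionals of height less than $\alpha$ are bounded.

\begin{lemma}[Obstructions]\label{LemObs}
Let $\beta\in\alpha+\N_0$.
\begin{enumerate}
\item The space $\{f\in Y\colon Gf\in X+H^{\infty,\beta}\}$ has finite codimension in $Y$.
\item The space $\{u\in X\colon GPu\in X+H^{\infty,\beta}\}$ is the kernel of a map $\Lambda\colon X\to\C^d$ with regular components.
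\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the notation of the proof of Theorem~\ref{ThmG}. Let $g=(I-S)^{-1}f$, and suppose that $g\in Y+H^{\infty,\gamma}$ with $\gamma\in\alpha+\N_0$. This is true for $\gamma=\alpha$. The principal parts of $a$ have finite rank. Therefore finitely many linear conditions on $f$ ensure that the poles of $a\hat g$ in $\alpha<\Re z<\gamma$ have order at most $\nu_\cE(z)$. Under these conditions, $G^1g\in X+H^{\infty,\gamma}$ and $g=f+Sg\in Y+H^{\infty,\gamma+1}$. Induction on $\gamma$ proves (1).

(2) The space in question is the common kernel of the functionals $u\mapsto\la(GPu)_{z,j},c\ra$, where $(z,j)\in\cE'\setminus\cE$, $\Re z<\beta$, and $c$ is smooth. By (1), finitely many of them suffice. So it is enough to show that composition with $GP$ preserves regularity.

Consider first $B=\rho^i\chi\Op_\alpha(b)$, where $b$ is a family as in \eqref{EqTaylor} or one of the families $p_ja$. At points with $\Re z<\alpha+i$, the Taylor coefficients of $\la\widehat{Bu}(z),c\ra$ are bounded functionals of $u$. For $\Re z>\alpha+i$ we have
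\[
\widehat{Bu}(z)=b(z-i)\hat u(z-i)-\int_0^\infty(1-\chi^2)\rho^{i-z}\Op_\alpha(b)u\,\frac{d\rho}{\rho}.
\]
This holds by Mellin inversion when $\Re z$ is close to $\alpha+i$, and in general by meromorphic continuation. The integral is holomorphic in $\Re z>\alpha+i$, and its Taylor coefficients, paired with $c$, are bounded functionals. The Laurent coefficients of $b^t$ preserve smoothness. Hence composition with $B$ preserves regularity and lowers the height by $i$.

For any $N$, each of $P$, $G^1$ and $S$ is a finite sum of such operators plus a remainder which is bounded $H^{s,\alpha}\to H^{s-m,\alpha+N}$ for all $s$. By \eqref{EqS}, only $i\geq1$ occurs for $S$. For large $N$, the composition of a given regular functional with the remainder is bounded. So all three operators preserve regularity, and $S$ lowers the height by $1$. Now write
\[
G=\sum_{j<N}G^1S^j+G^1S^N(I-S)^{-1}.
\]
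If $\ell$ is regular and $N$ is large, then $\ell G^1S^N$ is bounded, and so is $\ell G^1S^N(I-S)^{-1}$. Thus $\ell G$ and $\ell GP$ are regular.
\end{proof}

\begin{prop}[Approximation in the kernel]\label{PropOmega}
If $P(X)$ is closed, then $X_0=X\cap\ker P$ has property $(\Omega)$.
\end{prop}

\begin{proof}
The map $\Theta=I-GP\colon X\to\cA^{\cE'}$ is continuous, satisfies $P\Theta=0$, and is the identity on $X_0$. Given $k_0$, choose $k'\geq k_0$ with $\|\Theta u\|_{k_0}\leq C\|u\|_{k'}$. We show that $k_1=k'+1$ works. Fix $k\geq k_0$. The constants $C,N$ below may change from line to line, but do not depend on $u$, $\eps$ or $\delta$.

\emph{Step 1: reduction to finitely many obstructions.} By the open mapping theorem, there is $l\geq k$ such that the $\|\cdot\|_k$-distance from any $w\in X$ to $X_0$ is at most $C\|Pw\|_l$. Put $\beta=\alpha+l$ and take $\Lambda$ from Lemma~\ref{LemObs}.

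If $\Lambda u'=0$, then $\Theta u'=w_0+w_1$ with $w_0\in X$ and $w_1\in H^{\infty,\beta}$. The sections $w_0+(1-\chi(\rho/\delta))w_1$ lie in $X$. As $\delta\to0$, they converge to $\Theta u'$ in $\|\cdot\|_k$, and their images under $P$ tend to $0$ in $\|\cdot\|_l$. Hence $\Theta u'$ is a $\|\cdot\|_k$-limit of elements of $X_0$. For $u\in X_0$ we have $\Theta u'-u=\Theta(u'-u)$. It therefore suffices, given $u\in X_0$ with $\|u\|_{k_1}\leq1$, to find $u'\in\ker\Lambda$ with
\begin{equation}\label{EqGoal}
\|u'-u\|_{k'}\leq C\eps,\qquad\|u'\|_i\leq C_i\eps^{-N_i}\quad\text{for all }i.
\end{equation}

\emph{Step 2: smoothing.} Mollify the coefficients of $u^{<k_1}$ at scale $\eps$. Multiply the remainder $u-\chi u^{<k_1}$ by $1-\chi(\rho/\eps)$, and mollify it at scale $\eps$ in the cylindrical metric. The norm $\|\cdot\|_{k_1}$ controls one more derivative and one more power of $\rho$ than $\|\cdot\|_{k'}$. So the resulting section $u_\eps\in X$ satisfies \eqref{EqGoal}. It remains to move it into $\ker\Lambda$.

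\emph{Step 3: the high obstructions can be changed cheaply.} Split $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_1$ collects the Laurent coefficients at points with $\Re z>\alpha+k'$. Then $|\Lambda_0w|\leq C\|w\|_{k'}$. We claim that there is $c>0$ with the following property: for all $\eta\in\Lambda_1(X)$ and $0<\delta<1$ there is $h\in X$ with
\begin{equation}\label{Eqh}
\Lambda_1h=\eta,\qquad\|h\|_{k'}\leq C\delta^c|\eta|,\qquad\|h\|_i\leq C_i\delta^{-N_i}|\eta|\quad\text{for all }i.
\end{equation}

The value $\Lambda_1w$ depends only on a finite Laurent jet of $\hat w$, including the principal part, at finitely many points. For some $c>0$, all of these points have real part greater than $\alpha+k'+c$. Choose a linear map $\eta\mapsto w_\eta\in X$ with $\Lambda_1w_\eta=\eta$. The jets of the products of the $\hat w_\eta$ with scalar holomorphic functions span a finite-dimensional space. Each jet in this space is realized by some $h_0\in X\cap H^{\infty,\alpha+k'}$, depending linearly on the jet and supported in a fixed collar on which $\chi=1$. Indeed, we realize the principal parts by cutting off terms $\rho^z(\log\rho)^j$ with $(z,j)\in\cE$. We then adjust the other coefficients by compactly supported sections, using the linear independence of the functions $\rho^{-z}(\log\rho)^j$ on an interval.

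Apply this to the jet of $\delta^z\hat w_\eta(z)$. Then $h_0$ is $O(\delta^{\alpha+k'+c}|\eta|)$ in every norm. Put $h(\rho,y)=h_0(\rho/\delta,y)$. Since $\hat h=\delta^{-z}\hat h_0$, we have $\Lambda_1h=\eta$. The dilation costs a factor $C\delta^{-\alpha-k'}$ in $\|\cdot\|_{k'}$, and some power of $\delta^{-1}$ in each other norm. This proves \eqref{Eqh}.

\emph{Step 4: correction.} Since $Pu=0$, we have $\Lambda u=0$, and so $\Lambda_0u=-\Lambda_1u\in\Lambda_1(X)$. Thus
\[
\eta=-\Lambda_0u-\Lambda_1u_\eps
\]
lies in $\Lambda_1(X)$, and $|\eta|\leq C\eps^{-N}$. Take $h$ from \eqref{Eqh} with $\delta=\eps^{(N+1)/c}$. Then $u_\eps+h$ satisfies \eqref{EqGoal}, and
\[
\Lambda(u_\eps+h)=\Lambda_0(u_\eps+h-u)=O(\eps).
\]
Remove this error with a fixed linear right inverse of $\Lambda\colon X\to\Lambda(X)$. The correction is $O(\eps)$ in every norm, so the result is the required $u'$.
\end{proof}

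\begin{proof}[Proof of Theorem~\ref{ThmSplit}]
If $P(X)$ is closed, then $0\to X_0\to X\to P(X)\to0$ splits by Lemma~\ref{LemDN} and Proposition~\ref{PropOmega}. Conversely, let $\Gamma$ be a continuous linear right inverse on $P(X)$. If $f_j\in P(X)$ converges to $f$, then $\Gamma f_j$ is a Cauchy sequence, and its limit solves $Pu=f$.

Finally, suppose that $\beta\in\alpha+\N_0$ exceeds $\Re\Sigma$. By Lemma~\ref{LemObs}(1), for $f$ in a subspace of $Y$ of finite codimension we have $PGf=f$ and $Gf=u_0+u_1$ with $u_0\in X$, $u_1\in H^{\infty,\beta}$. Then $Pu_1\in Y\cap H^{\infty,\beta}$. By Theorem~\ref{ThmG}, $u_0+G_\beta Pu_1$ is a solution in $X$. So $P(X)$ has finite codimension, and it is closed by the open mapping theorem.
\end{proof}

\subsection{Rapidly decaying forcing}

\begin{thm}[Right inverses on the Schwartz space]\label{ThmSchw}
The following are equivalent.
\begin{enumerate}
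\item Every $f\in\CIdot$ which annihilates $\ker P^t$ lies in $P(\CIdot)$.
\item The map $P\colon\CIdot\to P(\CIdot)$ has a continuous linear right inverse.
\item For every $\alpha\in\R$ there is $\beta\in\R$ such that each $v\in\CmI$ with $P^tv\in H^{\infty,-\alpha}$ lies in $H^{\infty,-\beta}+\ker P^t$.
\end{enumerate}
\end{thm}

\begin{proof}
By the Hahn--Banach theorem, (1) says that $P(\CIdot)$ is closed. So (1) and (2) are equivalent by Theorem~\ref{ThmSplit}. Below we use the identity
\begin{equation}\label{EqReg}
v=Q^tP^tv+R^tv.
\end{equation}

Assume (1) and fix $\alpha$. By the open mapping theorem there are $s$ and $\beta\geq\alpha$ such that each $f\in P(\CIdot)$ equals $Pu$ with $u\in\CIdot$ and $\|u\|_{H^{0,\alpha}}\leq C\|f\|_{H^{s,\beta}}$. If $P^tv\in H^{\infty,-\alpha}$, then
\[
|\la f,v\ra|=|\la u,P^tv\ra|\leq C_v\|f\|_{H^{s,\beta}}.
\]
So $v$ agrees on $P(\CIdot)$ with some $v'\in H^{-s,-\beta}$. Then $v-v'\in\ker P^t$, and $v'\in H^{\infty,-\beta}$ by \eqref{EqReg}. This proves (3).

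Assume (3). By the closed range theorem for Fr\'echet spaces, in the form given in \cite[Theorem~A.1]{Hin}, it suffices to show that $P^t(\CmI)\cap B$ is weak* closed for every closed ball $B$ about $0$ in every $H^{-s,-\alpha}$. Let $P^tv\in B$, with $v\in H^{-N,-N}$. By \eqref{EqReg} and interpolation,
\[
P^tR^tv\in H^{-s,-\alpha}\cap H^{\infty,-N}\subset H^{\infty,-\alpha-1}.
\]
Applying (3) to $R^tv$ gives $v\in H^{m-s,-\beta}+\ker P^t$, with $\beta$ independent of $v$. We may take $\beta\geq\alpha$ outside $\Re\Sigma$. Thus $P^t(\CmI)\cap B=P^t(H^{m-s,-\beta})\cap B$. By Theorem~\ref{ThmG} and duality, $P^t(H^{m-s,-\beta})$ is closed in $H^{-s,-\beta}$. The intersection is therefore closed, bounded and convex in the Hilbert space $H^{-s,-\alpha}$. It is weakly compact there, and hence weak* closed in $\CmI$.
\end{proof}

Identify $\R^2$ with $\C$, with complex coordinate $x$. For a Schwartz function $b$, the operator
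\[
P_b(u,v)=\la x\ra(\bar\pa u+bv)
\]
is an underdetermined element of $\Diffb^1(\overline{\R^2};\C^2,\C)$ with surjective principal symbol. If $b\neq0$, then $\ker P_b^t=0$, because an entire function vanishing on an open set is zero.

\begin{prop}[Counterexamples]\label{PropEx}\leavevmode
\begin{enumerate}
\item If $b\neq0$ is supported in the unit disc, then $P_b(\CIdot)$ is dense in $\CIdot$ but does not contain $\CIc(\R^2)$. So the conditions of Theorem~\ref{ThmSchw} fail.
\item There is a Schwartz function $b$ for which $\CIdot\cap\ker P_b$ has no closed complement in $\CIdot$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The range is dense because $\ker P_b^t=0$. If $f=\bar\pa u+bv$ with $u,v$ Schwartz, then the moments $\int x^\ell f=\int x^\ell bv$ are bounded in $\ell\in\N$. But if $f\in\CIc$ has integral $1$ and is radial about the point $2$, then $\int x^\ell f=2^\ell$.

(2) Let $R_j=2^{(j!)^2}$ for $j\geq1$. Choose $0\leq\phi\in\CIc((\frac12,3))$ equal to $1$ on $[1,2]$, and put
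\[
b(x)=\sum_jR_j^{-j}\phi(|x|/R_j).
\]
The summands have disjoint supports, and $b$ is Schwartz. Suppose the kernel is complemented. Then there is a continuous linear map $A$ on $\CIdot$ which vanishes on the kernel and satisfies $P_bA=P_b$. With $|y|_k=\max_{|\gamma|\leq k}\sup\la x\ra^k|\pa^\gamma y|$, choose $k$ and then $K$ such that
\[
\sup|Ay|\leq C|y|_k,\qquad\sup\la x\ra^{2k+4}|Ay|\leq C|y|_K.
\]

Let $\theta_i(x)=\theta(|x|/R_i)$, where $\theta$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. For large $j$, put $\ell=j+k$ and
\[
y=\bigl(0,\ R_j^jx^{-\ell}\bar\pa\theta_j\bigr),\qquad
y'=\bigl((\theta_j-\theta_1)x^{-\ell},\ R_1x^{-\ell}\bar\pa\theta_1\bigr).
\]
Both pairs have compact support, and $P_by=P_by'=\la x\ra x^{-\ell}\bar\pa\theta_j$. Moreover $|y|_k\leq C\ell^kR_j^{-1}$ and $|y'|_K\leq C\ell^K$. Hence $w=(w_1,w_2)=Ay=Ay'$ satisfies
\[
\sup\la x\ra^{k+2}|w|\leq C\ell^{(k+K)/2}R_j^{-1/2}.
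\]
Multiply the equation $\bar\pa w_1+bw_2=x^{-\ell}\bar\pa\theta_j$ by $x^{\ell-1}$ and integrate. This gives
\[
\pi=\int bw_2x^{\ell-1}\leq C\ell^{(k+K)/2}R_j^{-1/2}\int b|x|^{j-3}.
\]
The last integral is at most $C3^j\sum_iR_i^{j-1-i}\leq Cj3^jR_{j-1}^j$. So $R_j\leq C^jR_{j-1}^{2j}$, which contradicts $R_j=R_{j-1}^{j^2}$ for large $j$.
\end{proof}

\begin{rmk}
The step which fails in the proof of \cite[Corollary~2.7]{Hin} is the integration by parts $\la P^*f_k^*,u\ra=\la f_k^*,Pu\ra$. There $u$ decays only to a fixed finite order, while the growth of $f_k^*$ is not controlled. Condition (3) of Theorem~\ref{ThmSchw} supplies the missing control.
\end{rmk}

\section{Application to the divergence equation}\label{SApp}

Let $g$ be as in Theorem~\ref{ThmDiv}. In the standard frames, $P=\rho^{-1}\delta_g$ is a first order b-differential operator on $\overline{\R^n}$ with surjective principal symbol and with the Euclidean normal operator \cite[\S4.1]{Hin}. Our density is a smooth positive multiple of $\rho^n\,dg$. Up to this factor, $\ker P^t$ consists of the sections $\rho^{1-n}K$ with $K$ a tempered Killing field. The Killing fields of $\R^n\setminus\{0\}$ are spanned by translations and rotations. Hence
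\[
\Sigma=\{n-1,n\},\qquad J(n-1)=J(n)=1.
\]
We need the following elementary rigidity statement.

\begin{lemma}[Killing fields]\label{LemKill}
Every Killing field $K$ of $g$ is $O(|x|)$. If $K\neq0$ and $K=o(|x|)$, then $g$ is flat.
\end{lemma}

\begin{proof}
The Killing equation gives $|\nabla^2K|\leq C|\mathrm{Riem}|\,|K|$. So $w=|K|^2+r^2|\nabla K|^2$ satisfies $|\pa_rw|\leq Cw/r$ for large $r=|x|$. Thus $K$ grows at most polynomially, and it decays rapidly only if it is zero. A nonzero $K$ is therefore polyhomogeneous, with a nonzero Euclidean Killing field as its leading part. This proves the first statement.

In the second case we may assume that $K$ is real, and $K$ tends to a nonzero constant vector at infinity. Its flow is complete, and some orbit escapes to infinity. The flow preserves distances, so every orbit escapes. Since $|\mathrm{Riem}|$ is constant along orbits and tends to $0$ at infinity, $g$ is flat.
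\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDiv}]
For (1), take $h=G_\alpha(\rho^{-1}\omega)$ and apply Theorem~\ref{ThmG}, noting that $\alpha>\Re\Sigma$.

For (2), use the same formula with $\alpha=n-\frac12$. Lemma~\ref{LemKill} gives $\cK_\alpha=0$, so $G_\alpha$ is a right inverse. By \eqref{EqInd}, $\cE_\alpha(\emptyset)=(n+\N_0)\times\{0\}$, and hence $h\in\rho^n\CI$. Finally, suppose that some solution $h$ is $o(|x|^{-n})$, and let $K$ be a Killing field. The flux of $h(K,\cdot)$ through large spheres tends to $0$. By the divergence theorem, $\omega$ is orthogonal to $K$.
\end{proof}

\end{document}
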